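\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fb}{\bar F}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\convp}{\stackrel{p}{\longrightarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\allowdisplaybreaks

\begin{document}

\title{\bf 2RV+Conditioning: Short Proofs for Tests of Strong VS Full Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large values in a bivariate heavy tailed sample may follow one ray, stay in a proper cone, or spread over the quadrant, and these cases call for different models. Wang and Resnick proposed two Hill-type statistics to separate the cases and proved them asymptotically normal using tail empirical processes. We give a short proof with no functional limit theory. Given the threshold order statistic, the angle-weighted statistic is essentially a ratio of two iid sums. A telescoping series bounds the bias, and Taylor's formula for a characteristic function gives the limit. This one argument covers full, strong and weak dependence, and Young's inequality then handles the other statistic. Examples show that two hypotheses used in the original proofs, but not printed in the statements, cannot be omitted.
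\end{abstract}

\section{Introduction}
For a heavy tailed random vector in $\RR_+^2$, the directions of large values are described by an angular measure $S$ on $[0,1]$. A modeler would like to tell apart
\begin{itemize}
\item {\it Full dependence\/}, where $S$ is a point mass;
\item {\it Strong dependence\/}, where $S$ lives on an interval $[a,b]\subsetneq[0,1]$; and
\item {\it Weak dependence\/}, where the support of $S$ is $[0,1]$.
\end{itemize}
Plots of thresholded data give only an impression of the support (\cite{das:resnick,lehtomaa:resnick}). Motivated by preferential attachment networks, Wang and Resnick (\cite{WR}, revised as \cite{WR2}) introduced two variants of the Hill estimator. The first, $D_n^*$, adds a penalty for distance from a cone. The second, $T_n$, weights each log-excess by its angle. Their main results, Theorems 3.1, 4.1 and 4.2 of \cite{WR}, give normal limits for these statistics under second order regular variation (2RV). The tests, and a version of $T_n$ with other weights, are applied to stock returns in \cite{HRW}.

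The proofs in \cite{WR} treat the three theorems in turn. They establish a Brownian limit for a weighted tail empirical process, insert the random threshold by a time change, and apply Vervaat's inversion lemma. Uniform second order inequalities are then needed to integrate the process over an unbounded range.

We avoid all of these steps. Moving the centering inside the sum gives
\[
T_n-\frac1\alpha=\frac{\sum_{i\le k}\Theta_i^*\bigl(\log (R_{(i)}/R_{(k)})-1/\alpha\bigr)}{\sum_{i\le k}\Theta_i^*},
\]
where $R_{(i)}$ is the $i$-th largest radius and $\Theta_i^*$ is its angle. Given the threshold, the numerator is a sum of $k-1$ nearly centered iid terms and one bounded term. The denominator needs only a law of large numbers, and the fluctuations of $R_{(k)}$ never have to be found.

The ingredients are not new. That exceedances of an order statistic are conditionally iid is classical (\cite{hill,reiss,kaufmann:reiss}), as is the study of Hill's estimator through iid excesses (\cite{goldie:smith,smith}). The closest work in method is that of Bobbia, Dombry and Varron \cite{BDV}. In one dimension, they randomize ties, condition on the threshold and couple the exceedances with a Pareto sample. Summing a remainder along a geometric sequence is a familiar device for slow variation with remainder (\cite{goldie:smith,BGT}). Our contribution is to see that these ideas suffice for the bivariate theorems. Beyond textbook probability and the basic properties of regularly varying functions, we quote only the uniform boundedness principle and the Riesz representation theorem.

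Two points about hypotheses should be stated at the outset. They refer, as does our numbering, to the arXiv version \cite{WR}.
\begin{enumerate}
\item The proofs for $T_n$ in \cite{WR} use that the assumed rate condition \eqref{e:cond} implies the usual bias condition \eqref{e:bias}. This is true when $\alpha_0>1$, which is printed only in Theorem 3.1 there. We assume just \eqref{e:bias} and allow every $\alpha_0$.
\item The proof for $D_n^*$ in \cite{WR} uses hidden regular variation (HRV), and treats two forms of 2RV as interchangeable. We prove the theorem under the first form alone, and also under the second form together with HRV.
\end{enumerate}
Section \ref{sec:rv} contains the assumptions and two lemmas, and Sections \ref{sec:D} and \ref{sec:T} contain the theorems. Section \ref{sec:ex} shows that the printed statements are false without these provisos. The proof for $D_n^*$ is in Section \ref{sec:pf}.

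\section{Multivariate, Second Order and Hidden Regular Variation}\label{sec:rv}
Let $(X_i,Y_i)$, $i\ge1$, be iid copies of $(X,Y)\in\RR_+^2$. Put $R=X+Y$ and $\Theta=X/R$, with $\Theta=0$ if $R=0$. Among the first $n$ observations, $R_{(1)}\ge\dots\ge R_{(n)}$ are the ordered radii, and a star marks quantities belonging to the observation with radius $R_{(i)}$. Ties may be broken by any rule. Throughout, $k=k_n\to\infty$ and $n/k\to\infty$.

\subsection{Multivariate regular variation.}
Write $RV_c$ for the positive functions that vary regularly at infinity with index $c$. A \emph{test function} is a bounded continuous $f\ge0$ on $(0,\infty)\times[0,1]$ whose support is bounded away from $r=0$. We always assume that, on test functions,
\[
t\PP[(R/b(t),\Theta)\in\cdot\,]\to\nu_\alpha\times S,\qquad t\to\infty.
\]
Here $\alpha>0$, $b(t)\in RV_{1/\alpha}$, $\nu_\alpha(r,\infty)=r^{-\alpha}$, and $S$ is a probability measure. We write $S(w)=\int w\,\dd S$. As in \cite{WR}, the letter $b$ without an argument is an endpoint of $[a,b]$.

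With $\Fb(u)=\PP[R>u]$, the standard consequences (\cite{resnick}) are
\begin{equation}\label{e:first}
\Fb\in RV_{-\alpha},\quad \Fb(b(t))\sim\frac1t,\quad b\bigl(1/\Fb(u)\bigr)\sim u,\quad \frac{R_{(k)}}{b(n/k)}\convp1.
\end{equation}
Also, given $R>u$, the law of $(\log(R/u),\Theta)$ converges as $u\to\infty$ to the product of $S$ with the exponential law of mean $1/\alpha$ for the first coordinate.

If $g\in RV_{-\beta}$ with $\beta>0$, then $g(2x)/g(x)\to2^{-\beta}<1$. Comparison with a geometric series gives
\begin{equation}\label{e:geo}
\sum_{j\ge0}g(2^jx)=O(g(x)),\qquad x\to\infty.
\end{equation}

\subsection{Second order regular variation.}
Let $A\in RV_{-\rho}$ with $\rho>0$, set $\alpha_0=\alpha(1+\rho)$, and define the signed measures
\[
\chi_t=\frac{t\PP[(R/b(t),\Theta)\in\cdot\,]-\nu_\alpha\times S}{A(t)}.
\]
Let $\chi$ be a signed measure that is finite away from $r=0$. The two forms of 2RV in \cite{WR} are
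\begin{equation}\label{e:meas}
\chi_t(f)\to\chi(f)\quad\text{for every test function }f,
\end{equation}
and, for each $\theta\in[0,1]$ and locally uniformly in $r>0$,
\begin{equation}\label{e:df}
\chi_t\bigl((r,\infty)\times[0,\theta]\bigr)\to\chi\bigl((r,\infty)\times[0,\theta]\bigr).
\end{equation}
We need only a bound. Call a bounded Borel function $w$ on $[0,1]$ \emph{admissible} if
\[
\sup_{1/2\le r\le3}\bigl|\,t\EE[w(\Theta);R>rb(t)]-S(w)r^{-\alpha}\bigr|=O(A(t)).
\]

\begin{Lemma}\label{lem:adm}
Under \eqref{e:meas}, every bounded Borel $w$ is admissible. Under \eqref{e:df}, $w\equiv1$ is admissible.
\end{Lemma}
\begin{proof}
For the second claim take $\theta=1$. For the first, let $G=(1/3,\infty)\times[0,1]$. Each $f$ in the Banach space $C_0(G)$, extended by zero, is a difference of test functions. So $\chi_{t_j}(f)$ is bounded along any sequence $t_j\to\infty$. By the uniform boundedness principle, pointwise bounded continuous linear functionals on a Banach space are bounded in norm. By the Riesz theorem, the norm of $\chi_t$ on $C_0(G)$ is the total variation $|\chi_t|(G)$ (\cite[Theorems 5.8 and 6.19]{rudin}). Hence $|\chi_t|(G)=O(1)$. Now integrate $w(\theta)$ against $\chi_t$ over $(r,\infty)\times[0,1]$.
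\end{proof}

To express errors in terms of a threshold $u$, put
\[
\varepsilon(u)=A\bigl(1/\Fb(u)\bigr),\qquad h(u)=\Fb(u)\varepsilon(u)\in RV_{-\alpha_0}.
\]
Take $t=1/\Fb(u)$, so that $b(t)\sim u$ and $A(t)/t=h(u)$. For admissible $w$ we get
\begin{equation}\label{e:power}
\EE[w(\Theta);R>x]=S(w)\,c_u\,x^{-\alpha}+O(h(u))\quad\text{uniformly in }x\in[2u/3,2u],
\end{equation}
where $c_u=b(t)^\alpha/t$ does not depend on $x$.

\subsection{Hidden regular variation.}\label{sub:hrv}
Fix $0<a\le b<1$. The scaled distance from $(X,Y)$ to the cone of angles $[a,b]$ is
\[
d=\max\{(b^{-1}-1)X-Y,\;Y-(a^{-1}-1)X,\;0\}=R\max\Bigl\{\frac\Theta b-1,\;1-\frac\Theta a,\;0\Bigr\}.
\]
Let $U(t)=t/A(t)$, let $U^\leftarrow$ be an asymptotic inverse, and set $b_0(t)=b(U^\leftarrow(t))\in RV_{1/\alpha_0}$. The HRV assumption in Section 3 of \cite{WR} includes the convergence of $t\PP[d>b_0(t)]$. We use only
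\begin{equation}\label{e:hrv}
t\PP[d>b_0(t)]=O(1).
\end{equation}
This is automatic under \eqref{e:meas} when $S([a,b])=1$. Indeed, $d\le R/a$, and $d=0$ if $\Theta\in[a,b]$. So \eqref{e:power}, with $w$ the indicator of $[0,1]\setminus[a,b]$, gives
\[
\PP[d>x]\le\PP[R>ax,\ \Theta\notin[a,b]]=O(h(x)).
\]
Since $h(b(t))\sim1/U(t)$, we have $h(b_0(t))\sim1/t$, and \eqref{e:hrv} follows.

\subsection{Moments of one exceedance.}
Let $B$ be any event with $\{R>u\}\subset B\subset\{R\ge u\}$, and write $\PP_u,\EE_u$ for probability and expectation given $B$. The freedom in $B$ is there to accommodate ties.

\begin{Lemma}\label{lem:mom}
Let $w:[0,1]\to[0,1]$ be continuous, and suppose that $1$ and $w$ are admissible. Put $L=\log(R/u)$ and $\xi=w(\Theta)(L-1/\alpha)$. As $u\to\infty$, uniformly in $B$,
\begin{enumerate}
\item[(i)] $\PP_u[R=u]=O(\varepsilon(u))$ and $\EE_u\xi=O(\varepsilon(u))$;
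\item[(ii)] $\EE_uL^q=O(1)$ for each $q>0$, $\ \EE_uw(\Theta)\to S(w)$, and $\EE_u\xi^2\to S(w^2)/\alpha^2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Apply \eqref{e:power} to the weight $1$ and let $x\uparrow u$. This gives $\PP[R=u]=O(h(u))$. Since $\PP(B)\ge\Fb(u)$, and $|\xi|\le1/\alpha$ on $\{R=u\}$, it remains to show that $m(u):=\EE[\xi;R>u]$ is $O(h(u))$. With $v(x)=\EE[w(\Theta);R>x]$, Fubini's theorem gives $m(u)=\int_u^\infty v(x)\,\dd x/x-v(u)/\alpha$. Thus $m(u)\to0$, and
\[
m(u)-m(2u)=\int_u^{2u}v(x)\frac{\dd x}{x}-\frac{v(u)-v(2u)}{\alpha}.
\]
The right side vanishes if $v(x)$ is replaced by a multiple of $x^{-\alpha}$, so by \eqref{e:power} it is $O(h(u))$. Telescoping and \eqref{e:geo} give
\[
m(u)=\sum_{j\ge0}\bigl(m(2^ju)-m(2^{j+1}u)\bigr)=O(h(u)).
\]

(ii) On $B$, $L^q$ is at most a constant times $(R/u)^{\alpha/2}$. By \eqref{e:geo},
\[
\EE[R^{\alpha/2};R>u]\le\sum_{j\ge0}(2^{j+1}u)^{\alpha/2}\Fb(2^ju)=O\bigl(u^{\alpha/2}\Fb(u)\bigr),
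\]
so $\EE_uL^q=O(1)$. As $\PP_u[R=u]\to0$, the pair $(L,\Theta)$ has the same product limit law given $B$ as given $R>u$. The moment bound supplies uniform integrability, and the exponential law has variance $1/\alpha^2$. The two limits follow.
\end{proof}

\section{Testing for strong dependence}\label{sec:D}
Put $L_i^*=\log(R_{(i)}/R_{(k)})$. The Hill estimator and the statistic of \cite{WR} for the hypothesis $S([a,b])=1$ are
\[
H_{k,n}=\frac1k\sum_{i=1}^kL_i^*,\qquad D_n^*=\frac1k\sum_{i=1}^k\Bigl(1+\frac{d_i^*}{R_{(k)}}\Bigr)L_i^*.
\]

\begin{Theorem}\label{thm:D}
Let $0<a\le b<1$, $S([a,b])=1$ and $\alpha_0>1$. Assume either \eqref{e:meas}, or \eqref{e:df} together with \eqref{e:hrv}. If
\begin{equation}\label{e:cond}
\sqrt k\,\frac{b_0(n/k)}{b(n/k)}\to0,
\end{equation}
then $\sqrt k(D_n^*-H_{k,n})\convp0$ and $\sqrt k(D_n^*-1/\alpha)\Rightarrow N(0,1/\alpha^2)$.
\end{Theorem}

The proof is deferred to Section \ref{sec:pf}. We make two remarks.
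\begin{enumerate}
\item The ratio $b_0(t)/b(t)$ has index $-\rho/\alpha_0$, and $A(t)$ has index $-\rho$. So when $\alpha_0>1$ we have $A(t)=o(b_0(t)/b(t))$, and \eqref{e:cond} implies
\begin{equation}\label{e:bias}
\sqrt k\,A(n/k)\to0.
\end{equation}
\item Condition \eqref{e:df} by itself is not enough; see Example 2.
\end{enumerate}

\section{Full versus strong dependence}\label{sec:T}
The second statistic of \cite{WR} is $T_n=T_n(w)$ with $w(\theta)=\theta$, where
\[
T_n(w)=\frac{\sum_{i=1}^kw(\Theta_i^*)L_i^*}{\sum_{i=1}^kw(\Theta_i^*)}.
\]
Note that $T_n(1)=H_{k,n}$. The theorems below assume \eqref{e:bias}, so in particular they hold under \eqref{e:cond} with $\alpha_0>1$.

\subsection{Full dependence}
\begin{Theorem}\label{thm:full}
Assume \eqref{e:meas} and \eqref{e:bias}. If $S$ is the point mass at some $\theta_0>0$, then $\sqrt k(T_n-1/\alpha)\Rightarrow N(0,1/\alpha^2)$.
\end{Theorem}
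This is the case $\sigma=0$ of the next theorem.

\subsection{Strong dependence}
\begin{Theorem}\label{thm:strong}
Assume \eqref{e:meas} and \eqref{e:bias}. If $S$ has mean $\mu>0$ and variance $\sigma^2$, then
\[
\sqrt k\Bigl(T_n-\frac1\alpha\Bigr)\Rightarrow N\Bigl(0,\frac{1+\sigma^2/\mu^2}{\alpha^2}\Bigr).
\]
\end{Theorem}
Nothing is assumed about the support of $S$, so weak dependence is included. In \cite{WR} the limit is also written as a multiple of $\int_0^1W(s)\,\dd s/s-W(1)$ for a Brownian motion $W$. That variable equals $-\int_0^1(1+\log s)\,\dd W(s)$ and is standard normal.

By Lemma \ref{lem:adm}, Theorem \ref{thm:strong} is the case $w(\theta)=\theta$ of the following result.

\begin{Theorem}\label{thm:w}
Let $w:[0,1]\to[0,1]$ be continuous with $S(w)>0$, and suppose that $1$ and $w$ are admissible. Under \eqref{e:bias},
\[
\sqrt k\Bigl(T_n(w)-\frac1\alpha\Bigr)\Rightarrow N\Bigl(0,\frac{S(w^2)}{\alpha^2S(w)^2}\Bigr).
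\]
\end{Theorem}
\begin{proof}
(1) \emph{Conditioning.} Attach independent uniform variables $V_i$ to the observations, and for now break ties by ranking the pairs $(R_i,V_i)$ lexicographically. Let $j$ be the index of rank $k$, let $I$ be the set of the $k-1$ indices ranked above it, and let $\cG=\sigma(j,I,R_j,V_j)$. Write $(u,s)=(R_j,V_j)$, so that $u=R_{(k)}$. For a generic observation $(R,\Theta,V)$ put
\[
B=\{R>u\}\cup\{R=u,\ V>s\}.
\]
Given the value $(u,s)$ of observation $j$, prescribing $j$ and $I$ means that $B$ occurs for each observation in $I$ and fails for each one outside $I\cup\{j\}$. This constrains independent observations one at a time. Hence, given $\cG$, the pairs $(R_i,\Theta_i)$, $i\in I$, are iid with the law of $(R,\Theta)$ under $\PP_u$. By \eqref{e:first} and \eqref{e:bias}, $u\convp\infty$ and $\sqrt k\,\varepsilon(u)\convp0$.

\smallskip
\noindent(2) \emph{The limit.} Let $\xi_i=w(\Theta_i)(\log(R_i/u)-1/\alpha)$. Observation $j$ contributes a bounded term to each sum, so
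\[
\sqrt k\Bigl(T_n(w)-\frac1\alpha\Bigr)=\frac{k^{-1/2}\sum_{i\in I}\xi_i+O(k^{-1/2})}{k^{-1}\sum_{i\in I}w(\Theta_i)+O(k^{-1})}.
\]
Given $\cG$, the average in the denominator has variance at most $1/k$, and its mean tends in probability to $S(w)$ by Lemma \ref{lem:mom}. So the denominator tends in probability to $S(w)$.

For the numerator, put $\tau^2=S(w^2)/\alpha^2$ and fix $\lambda\in\RR$. Taylor's formula and Lemma \ref{lem:mom} give
\[
\EE_ue^{\mathrm{i}\lambda\xi/\sqrt k}=1+\frac{\mathrm{i}\lambda\EE_u\xi}{\sqrt k}-\frac{\lambda^2\EE_u\xi^2}{2k}+O\Bigl(\frac{\EE_u|\xi|^3}{k^{3/2}}\Bigr)=1-\frac{\lambda^2\tau^2+o_p(1)}{2k}.
\]
The $(k-1)$-th power of this is the conditional characteristic function of $k^{-1/2}\sum_{i\in I}\xi_i$, and it tends in probability to $e^{-\lambda^2\tau^2/2}$. By bounded convergence, the numerator converges in law to $N(0,\tau^2)$. Slutsky's theorem gives the claim.

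\smallskip
\noindent(3) \emph{Other rules for ties.} Changing the rule leaves $\sum_{i\le k}w(\Theta_i^*)L_i^*$ unchanged, and alters $\sum_{i\le k}w(\Theta_i^*)$ by at most $J=\#\{i\le k:R_{(i)}=u\}$. By Lemma \ref{lem:mom}(i),
\[
\EE[J\mid\cG]=1+(k-1)\PP_u[R=u]=o_p(\sqrt k).
\]
The conditional Markov inequality gives $J=o_p(\sqrt k)$. So $T_n(w)$ changes by $O_p(J/k)=o_p(k^{-1/2})$.
\end{proof}

\section{Examples on the hypotheses}\label{sec:ex}
Nothing in this section is used in the proofs. In both examples $\Fb(x)=(x^{-\alpha}+x^{-2\alpha})/2$ for $x\ge1$. We take $b(t)=(t/2)^{1/\alpha}$ and $A(t)=2/t$, so that $\alpha_0=2\alpha$ and $b_0(t)/b(t)=(t/2)^{-1/(2\alpha)}$.

\medskip
\noindent\textbf{Example 1.} \emph{Condition \eqref{e:cond} alone does not suffice for $T_n$.} Let $\alpha<1/2$ and let $S$ be any angular measure with mean $\mu>0$. With probability $1/2$, let $R$ be Pareto$(\alpha)$ with an independent angle of law $S$. Otherwise let $R$ be Pareto$(2\alpha)$ with an independent uniform angle. Then $\chi_t=\nu_{2\alpha}\times\text{Unif}[0,1]$ on $\{r>1/b(t)\}$, so both forms of 2RV hold.

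For $k\sim n^{2/3}$ we have $\sqrt k\sim n/k$, and \eqref{e:cond} holds because $1/(2\alpha)>1$. With $w(\theta)=\theta$, direct calculation gives $m(u)=-u^{-2\alpha}/(8\alpha)$. At $u=R_{(k)}$ this yields $\sqrt k\,\EE_u\xi\convp-1/(2\alpha)$. Steps (1) and (2) above then show that the normal limit of $\sqrt k(T_n-1/\alpha)$ has mean $-1/(2\alpha\mu)\ne0$.

\medskip
\noindent\textbf{Example 2.} \emph{Condition \eqref{e:df} alone does not suffice for $D_n^*$.} Let $\alpha=1$, $a=b=1/2$ and $\Theta=\frac12\bigl(1-1/\log(eR)\bigr)$. The event $\{\Theta\le\theta\}$ is certain if $\theta\ge1/2$, and it bounds $R$ if $\theta<1/2$. So \eqref{e:df} holds with $S$ the point mass at $1/2$ and $\chi=\nu_2\times S$.

For $k\sim n^{1/3}$, condition \eqref{e:cond} holds and $\sqrt k(H_{k,n}-1)=O_p(1)$. But $d=R/\log(eR)$ increases with $R$, so $D_n^*-H_{k,n}\ge H_{k,n}/\log(eR_{(k)})$. The right side has order $1/\log n$, and therefore $\sqrt k(D_n^*-1)\convp\infty$.

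\section{Proof of Theorem \ref{thm:D}}\label{sec:pf}
Under either set of assumptions, $1$ is admissible by Lemma \ref{lem:adm}, and \eqref{e:hrv} holds by Section \ref{sub:hrv}. Since \eqref{e:cond} implies \eqref{e:bias}, Theorem \ref{thm:w} with $w\equiv1$ gives $\sqrt k(H_{k,n}-1/\alpha)\Rightarrow N(0,1/\alpha^2)$. It remains to bound $D_n^*-H_{k,n}$, which does not depend on how ties are broken.

Put $t=n/k$, choose $1<p<\alpha_0$, and let $q=p/(p-1)$. The function $b_0(t)^p/t$ varies regularly with negative index, so \eqref{e:hrv} and \eqref{e:geo} give
\begin{equation}\label{e:dp}
\EE[d^p;\,d>b_0(t)]\le\sum_{j\ge0}b_0(2^{j+1}t)^p\,\PP[d>b_0(2^jt)]=O\bigl(b_0(t)^p/t\bigr).
\end{equation}
By Young's inequality, $xy\le1+x^p\ind_{\{x>1\}}+y^q$ for $x,y\ge0$. Taking $x=d_i^*/b_0(t)$ and $y=L_i^*$ and averaging over $i\le k$, we find
\[
0\le\frac{R_{(k)}}{b_0(t)}\,(D_n^*-H_{k,n})\le1+\frac1k\sum_{i=1}^n\Bigl(\frac{d_i}{b_0(t)}\Bigr)^p\ind_{\{d_i>b_0(t)\}}+\frac1k\sum_{i=1}^{k}(L_i^*)^q.
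\]
The middle term has bounded mean by \eqref{e:dp}. With $\cG$ and $u$ as in step (1) above, the last term has conditional mean at most $\EE_uL^q$, which is $O_p(1)$ by Lemma \ref{lem:mom}(ii). So the right side is $O_p(1)$ by Markov's inequality. Since $R_{(k)}/b(t)\convp1$,
\[
D_n^*-H_{k,n}=O_p\bigl(b_0(n/k)/b(n/k)\bigr),
\]
and this is $o_p(k^{-1/2})$ by \eqref{e:cond}.\qed

\end{document}
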